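# A Short Proof of the Uniqueness Theorem for Cuntz–Krieger Algebras of Infinite Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a 0–1 matrix of any size with no zero rows. We give an elementary proof of the Exel–Laca uniqueness theorem for $\mathcal O_A$. Given two families of partial isometries, we construct an operator which multiplies all norms by $\sqrt n$ and intertwines the families up to an error of norm at most $2$. The theorem follows on letting $n\to\infty$. The same estimate gives the description of $\mathcal O_A$ as a partial crossed product, its nuclearity, the simplicity criterion and the classification of ideals.

**Contents**

1. Introduction
2. Preliminaries
3. Comparison of two families
4. Uniqueness of $\mathcal O_A$
5. $\mathcal O_A$ as a crossed product
6. Simplicity and nuclearity
7. Classification of ideals

## 1. Introduction

Let $\mathcal G$ be a nonempty set, of any cardinality, and let $A=\{A(i,j)\}_{i,j\in\mathcal G}$ be a 0–1 matrix with no zero rows. Extending the work of Cuntz and Krieger [3] on finite matrices, Exel and Laca [7] studied families $S=\{S_i\}_{i\in\mathcal G}$ of partial isometries such that

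- **(R1)** the projections $S_i^*S_i$ commute with one another,
- **(R2)** $S_i^*S_j=0$ for $i\ne j$,
- **(R3)** $S_i^*S_iS_j=A(i,j)S_j$ for all $i,j$,
- **(R4)** if $X,Y\subseteq\mathcal G$ are finite and $A(X,Y,j):=\prod_{x\in X}A(x,j)\prod_{y\in Y}(1-A(y,j))$ is finitely supported in $j$, then
$$\prod_{x\in X}S_x^*S_x\prod_{y\in Y}(1-S_y^*S_y)=\sum_{j\in\mathcal G}A(X,Y,j)\,S_jS_j^*.$$

We call $S$ a *Toeplitz family* if it satisfies (R1)–(R3), and a *Cuntz–Krieger family* if it satisfies all four relations. The universal unital $C^*$-algebra for (R1)–(R4) is denoted $\widetilde{\mathcal O}_A$. Its generators are written $s_i$, and $\mathcal O_A$ is the $C^*$-subalgebra they generate without the unit.

The uniqueness theorem [7: 13.1, 13.2] says that if every circuit in the graph of $A$ has an exit, then all Cuntz–Krieger families of nonzero partial isometries generate the same $C^*$-algebra. The difficulty is that a norm computed in an arbitrary family must be bounded by the norm computed in a given one.

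The existing proofs overcome this by means of a structure theory. Exel and Laca build a partial representation of a free group and determine the spectrum of the relations. They then apply general theorems on amenability and topological freeness. Renault [12] uses an amenable groupoid. Raeburn and Szymański [11] approximate $\mathcal O_A$ by algebras of finite graphs with sinks, and Tomforde [14] extends their method to ultragraphs. This is the most economical route known to us, but it rests on the uniqueness theorem for finite graphs. The direct proof of that theorem [1] requires the gauge action, an analysis of its fixed-point algebra, and a compression argument.

Our purpose is to show that none of this structure is needed. For two families $S$ and $T$, we prove the inequality
$$\|p(S)\|\le\|p(T)\|\qquad\text{for every $*$-polynomial }p\tag{1.1}$$
directly. We start with an isometry $V$ from the space of $S$ into a multiple of the space of $T$, and iterate a map $\Phi$ satisfying
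$$\Phi(Z)S_i=T_iZ,\qquad T_i^*\Phi(Z)=ZS_i^*.$$
The exits allow us to choose $V$ so that the first $n$ iterates are isometries with orthogonal ranges. Their sum is then $\sqrt n$ times an isometry, while its failure to intertwine $S$ and $T$ telescopes to two terms.

The whole proof of uniqueness is in Sections 2–4. It uses no group action, conditional expectation or AF algebra, and no previous uniqueness theorem. The only outside fact needed is that a $C^*$-algebra has a faithful representation.

The remaining sections are applications. From the same estimate we obtain the crossed product theorem [7: 7.10, 8.4], with no hypothesis on circuits, and then simplicity, nuclearity and the classification of ideals. We do not treat the unitality and pure infiniteness criteria of [7].

Several ingredients have precedents.

- Nonperiodic words have been used in this subject since [2] and [3].
- The finite partition of unity in Section 2 is the one behind the approximating graphs of [11].
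- The closest antecedent of our sum of iterates is Exel's proof of the approximation property [6: Section 3]. It averages $n$ partitions of unity indexed by words, within a single family. Popescu's Poisson kernels [10] are related in spirit.
- That (1.1) should need only (R1)–(R3) for $T$ is the co-universal point of view of Katsura [8]. Sims and Webster [13] proved co-universality for graphs without the gauge action. Their proof uses a conditional expectation, whose faithfulness remains a hypothesis in their criterion for injectivity.

What we believe to be new is the explicit intertwiner between two arbitrary families, which replaces both the amenability argument and the compression argument. An alternative technique for the Cuntz algebras appears in [4], which we have not been able to consult.

## 2. Preliminaries

Throughout, $S$ and $T$ are Toeplitz families on Hilbert spaces $H$ and $K$. We write $P_i=S_iS_i^*$ and $Q_i=S_i^*S_i$, and use primes for the corresponding objects built from $T$. Polynomials are noncommutative and may have a constant term. Ideals are closed and two-sided.

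A *word* is a finite sequence $\alpha=\alpha_1\cdots\alpha_m$ in $\mathcal G$. Its length is $|\alpha|=m$, and we put $T_\alpha=T_{\alpha_1}\cdots T_{\alpha_m}$. The word is *admissible* if $A(\alpha_k,\alpha_{k+1})=1$ for all $k<m$. A nonempty admissible word is a *circuit* if also $A(\alpha_m,\alpha_1)=1$; its letters need not be distinct. An *exit* of the circuit is a letter $y$ such that $A(\alpha_l,y)=1$ and $y\ne\alpha_{l+1}$ for some $l$, where $\alpha_{m+1}=\alpha_1$. A circuit with no exit is *terminal*.

**2.1. Lemma.** *Let $\alpha$ and $\beta$ be nonempty words.*

(i) *If $\alpha$ is admissible and ends in $i$, then $T_\alpha^*T_\alpha=T_i^*T_i$. If $\alpha$ is not admissible, then $T_\alpha=0$.*

(ii) *If $|\alpha|<|\beta|$, then $T_\alpha^*T_\beta=0$ unless $\beta=\alpha\nu$ for some word $\nu$. In that case $T_\alpha^*T_\beta$ is a scalar multiple of $T_\nu$.*

*Proof.* Cancel one letter at a time, using $T_a^*T_bT_c=\delta_{a,b}A(b,c)T_c$. ∎

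Let $F\subseteq\mathcal G$ be finite and put $R=1-\sum_{j\in F}P_j$. By (R3), $Q_iP_j=A(i,j)P_j$, so all the projections $P_j$ and $Q_i$ commute. Define the *pieces* of $S$ over $F$ by
$$E_j=P_j\quad(j\in F),\qquad E_X=R\prod_{x\in X}Q_x\prod_{y\in F\setminus X}(1-Q_y)\quad(X\subseteq F).$$
We write $E_\kappa$ for a piece of either kind. The pieces are mutually orthogonal projections with sum $1$, and
$$Q_i=\sum_{j\in F}A(i,j)E_j+\sum_{X\ni i}E_X\qquad(i\in F).\tag{2.2}$$
The same formula holds for the pieces $E'_\kappa$ of $T$.

**2.3. Definition.** A unit vector $\eta\in K$ is *$n$-wandering* if $\langle T_\mu\eta,\eta\rangle=0$ for all words $\mu$ with $1\le|\mu|\le n$. If this is required only for words with letters in $F$, we say that $\eta$ is *$n$-wandering over $F$*.

## 3. Comparison of two families

The following estimate is the only analytic step in the paper.

**3.1. Proposition.** *Let $F\subseteq\mathcal G$ be finite. Suppose that, whenever $E_\kappa\ne0$, the space $E'_\kappa K$ contains for every $n$ a vector which is $n$-wandering over $F$. Then $\|p(S)\|\le\|p(T)\|$ for every $*$-polynomial $p$ in variables indexed by $F$.*

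*Proof.* We may assume $H\neq0$. Let $L=K\otimes H\otimes\ell^2(\mathbb Z)$. We let the $T_i$ act on the first factor, which does not change $\|p(T)\|$. Let $U$ be the bilateral shift on the last factor, whose standard basis is $\{\varepsilon_k\}$. In this proof all letters belong to $F$.

Let $\mathcal M$ be the space of bounded operators $Z:H\to L$ such that $P_i'Z=ZP_i$ and $Q_i'Z=ZQ_i$ for all $i$. These operators also satisfy $R'Z=ZR$. For $Z\in\mathcal M$ define
$$\Phi(Z)=\sum_{j\in F}T_jZS_j^*+UZR.$$
Since $RS_i=0$ and $T_i^*ZR=T_i^*R'Z=0$, relation (R2) gives
$$\Phi(Z)S_i=T_iZQ_i=T_iZ,\qquad T_i^*\Phi(Z)=Q_i'ZS_i^*=ZS_i^*.\tag{3.2}$$
It follows that $P_i'\Phi(Z)=T_iZS_i^*=\Phi(Z)P_i$. By (R3), we also have
$$Q_i'\Phi(Z)=\sum_jA(i,j)T_jZS_j^*+UZQ_iR=\Phi(Z)Q_i.$$
So $\Phi$ maps $\mathcal M$ to itself. Moreover, (3.2) and the equality $R'\Phi(Z)=UZR$ give
$$\Phi(Y)^*\Phi(Z)=\sum_jS_jY^*ZS_j^*+RY^*ZR\qquad(Y,Z\in\mathcal M).\tag{3.3}$$
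Thus $\Phi$ takes isometries to isometries, and it preserves the relation $Y^*Z=0$.

Fix $n$. For each nonzero piece $E_\kappa$, choose $\eta_\kappa\in E'_\kappa K$ which is $n$-wandering over $F$. Define an isometry $V:H\to L$ by
$$V\zeta=\sum_{E_\kappa\ne0}\eta_\kappa\otimes E_\kappa\zeta\otimes\varepsilon_0.$$
Then $E'_\kappa V=VE_\kappa$ for every $\kappa$, so $V\in\mathcal M$ by (2.2).

We claim that $V^*\Phi^m(V)=0$ for $1\le m\le n$. Indeed, $\Phi^m(V)$ is a sum of terms $U^rT_\mu Vb$, with $r+|\mu|=m$ and $b\in B(H)$. If $r>0$, then $V^*U^rT_\mu V=0$ because $\varepsilon_r\perp\varepsilon_0$. If $r=0$, then
$$V^*T_\mu V=\sum_{E_\kappa\neq0}\langle T_\mu\eta_\kappa,\eta_\kappa\rangle E_\kappa=0.$$
This proves the claim.

Put $V_k=\Phi^k(V)$. By the claim and (3.3), the operators $V_0,\dots,V_n$ are isometries with mutually orthogonal ranges. Hence
$$W=V_1+\dots+V_n$$
satisfies $W^*W=n$. On the other hand, by (3.2),
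$$T_iW-WS_i=T_i(V_n-V_0),\qquad T_i^*W-WS_i^*=(V_0-V_n)S_i^*,$$
and both operators have norm at most $2$.

Moving $W$ past one factor at a time, we get $\|w(T)W-Ww(S)\|\le2d$ for every monomial $w$ of degree $d$. So $\|p(T)W-Wp(S)\|\le C$ for a constant $C$ depending only on $p$. Therefore
$$\sqrt n\,\|p(S)\|=\|Wp(S)\|\le\sqrt n\,\|p(T)\|+C.$$
Divide by $\sqrt n$ and let $n\to\infty$. ∎

Relation (R4) has not yet been used. It serves to take care of the pieces $E_X$.

**3.4. Theorem.** *Let $S$ be a Cuntz–Krieger family and $T$ a Toeplitz family. Suppose that $P_j'K$ contains an $n$-wandering vector for every $j\in\mathcal G$ and every $n$. Then (1.1) holds.*

*Proof.* Let $F$ be a nonempty finite set containing the indices occurring in $p$. By 3.1, it suffices to show that $E_X\ne0$ implies $E'_X\ge P'_j$ for some $j\in\mathcal G$.

Suppose that $A(X,F\setminus X,j)=0$ for all $j\notin F$. Then (R4) applies, and it writes $\prod_{x\in X}Q_x\prod_{y\in F\setminus X}(1-Q_y)$ as a sum of projections $P_j$ with $j\in F$. These are annihilated by $R$, so $E_X=0$.

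Hence, if $E_X\ne0$, there is some $j\notin F$ with $A(X,F\setminus X,j)=1$. For this $j$, (R2) and (R3) give $E'_XP'_j=P'_j$. ∎

## 4. Uniqueness of $\mathcal O_A$

It remains to produce wandering vectors from exits.

**4.1. Lemma.** *Suppose that every circuit $\alpha$ with $T_\alpha\neq0$ has an exit $y$ with $T_y\ne0$. If $\gamma$ is a word of length $n!+1$ with $T_\gamma\ne0$, then $P'_{\gamma_1}K$ contains an $n$-wandering vector.*

*Proof.* Put $N=n!$. We first find a word $\beta$ beginning with $\gamma_1$ such that $T_\beta\ne0$ and $\beta_{k+N}\ne\beta_k$ for some $k$.

If $\gamma_{N+1}\ne\gamma_1$, take $\beta=\gamma$. Otherwise $\alpha=\gamma_1\cdots\gamma_N$ is a circuit with $T_\alpha\neq0$. So there are $l\le N$ and $y\ne\gamma_{l+1}$ with $A(\gamma_l,y)=1$ and $T_y\ne0$. Take
$$\beta=\alpha\,\gamma_1\cdots\gamma_l\,y.$$
Then $T_\beta\ne0$ by 2.1(i), and $k=l+1$ is as required.

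Now let $1\le m=|\mu|\le n$. If $\mu\beta$ began with $\beta$, we would have $\beta_{k+m}=\beta_k$ for all $k\le|\beta|-m$. This is impossible, because $m$ divides $N$. So $T_\beta^*T_\mu T_\beta=0$ by 2.1(ii), and any unit vector in the range of $T_\beta$ will do. ∎

**4.2. Theorem.** *Suppose that $A$ has no terminal circuits. Let $S$ be a Cuntz–Krieger family, and let $T$ be a Toeplitz family with $T_i\ne0$ for all $i$. Then $\|p(S)\|\le\|p(T)\|$ for every $*$-polynomial $p$.*

*Proof.* Since $A$ has no zero rows, each $j\in\mathcal G$ is the first letter of an admissible word $\gamma$ of length $n!+1$. By 2.1(i), $T_\gamma\ne0$. Apply 4.1 and 3.4. ∎

We obtain both forms of the uniqueness theorem [7: 13.1, 13.2].

**4.3. Corollary.** *Suppose that $A$ has no terminal circuits.*

(i) *If $S$ and $T$ are Cuntz–Krieger families of nonzero partial isometries, there is an isomorphism $C^*(S)\to C^*(T)$ taking $S_i$ to $T_i$ for all $i$.*

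(ii) *Every nonzero ideal of $\widetilde{\mathcal O}_A$, or of $\mathcal O_A$, contains some $s_i$.*

*Proof.* (i) Applying 4.2 in both directions gives $\|p(S)\|=\|p(T)\|$ for all $p$.

(ii) Since $\widetilde{\mathcal O}_A=\mathcal O_A+\mathbb C1$, ideals of $\mathcal O_A$ are also ideals of $\widetilde{\mathcal O}_A$. Let $J$ be an ideal of $\widetilde{\mathcal O}_A$ containing no $s_i$. Represent $\widetilde{\mathcal O}_A$ and $\widetilde{\mathcal O}_A/J$ faithfully and unitally, and let $S$ and $T$ be the resulting families. By 4.2 the quotient map is isometric on a dense subalgebra, so $J=0$. ∎

## 5. $\mathcal O_A$ as a crossed product

From now on $A$ is again arbitrary, with no zero rows. We recall the dynamical system of [7].

Let $\mathbb F$ be the free group on $\mathcal G$, with identity $e$, and let $\mathbb F_+$ be the monoid generated by $\mathcal G$. If $\xi\subseteq\mathbb F$ and $t\in\xi$, a *successor* of $t$ is an element $ty\in\xi$ with $y\in\mathcal G$. Let $\Omega_A^\tau$ be the set of all $\xi\subseteq\mathbb F$ such that

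- $e\in\xi$, and $\xi$ is connected in the Cayley tree,
- each $t\in\xi$ has at most one successor,
- if $t\in\xi$ has the successor $ty$, then for every $x\in\mathcal G$ one has $tx^{-1}\in\xi\iff A(x,y)=1$.

This is a closed subset of $2^{\mathbb F}$. An element $\xi$ is *unbounded* if $\xi\cap\mathbb F_+$ is infinite. Let $\widetilde\Omega_A$ be the closure of the set of unbounded elements. Put $\Omega_A=\widetilde\Omega_A\setminus\{\phi\}$, where $\phi=\{e\}$.

**5.1. Lemma.** (i) *If $\xi$ is unbounded and $t\in\xi$, then $t^{-1}\xi$ is an unbounded element of $\Omega^\tau_A$.*

(ii) *Each $j\in\mathcal G$ belongs to some unbounded element.*

*Proof.* (i) Clearly $t^{-1}\xi\in\Omega_A^\tau$. An element is unbounded exactly when the process of passing to successors, started at $e$, never stops. Of two adjacent vertices of $\xi$, one is the successor of the other. By connectedness, this property therefore does not depend on the starting vertex.

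(ii) Take an infinite admissible sequence $\omega$ with $\omega_1=j$, and begin with the ray $\{e,\omega_1,\omega_1\omega_2,\dots\}$. For each vertex $t$ of the current set, with successor $ty$, adjoin all missing vertices $tx^{-1}$ with $A(x,y)=1$. Since we are in a tree, a new vertex has just one neighbour in the enlarged set, namely its successor.

Repeat this step indefinitely and take the union. It is connected, and each vertex has exactly one successor. The third condition holds on the ray by admissibility, and on all other edges by construction. ∎

Let $\Omega$ be either $\widetilde\Omega_A$ or $\Omega_A$. Put $\Delta_t=\{\xi\in\Omega:t\in\xi\}$, and let $1_t$ be its characteristic function. For $t\ne e$, the set $\Delta_t$ is compact and open, and it does not depend on the choice of $\Omega$. By 5.1(i), the maps $\xi\mapsto t\xi$ from $\Delta_{t^{-1}}$ to $\Delta_t$ form a partial action of $\mathbb F$. Write $\theta_t(f)(\xi)=f(t^{-1}\xi)$.

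We need only the following basic facts on partial crossed products; see [9] and [5: Section 2]. The algebra $C_0(\Omega)\rtimes\mathbb F$ is the enveloping $C^*$-algebra of the finite sums $\sum f_t\delta_t$, with $f_t\in C_0(\Delta_t)$, under the operations
$$(f\delta_t)(g\delta_r)=\theta_t\big(\theta_t^{-1}(f)g\big)\delta_{tr},\qquad(f\delta_t)^*=\theta_t^{-1}(\bar f)\delta_{t^{-1}}.$$
The reduced crossed product is a quotient of it. The reduced algebra contains $C_0(\Omega)=C_0(\Omega)\delta_e$, and it has a conditional expectation $\Psi$ onto $C_0(\Omega)$ with $\Psi(f\delta_t)=0$ for $t\ne e$.

**5.2. Theorem.** *The assignment $s_x\mapsto1_x\delta_x$ gives isomorphisms*
$$\widetilde{\mathcal O}_A\cong C(\widetilde\Omega_A)\rtimes\mathbb F,\qquad\mathcal O_A\cong C_0(\Omega_A)\rtimes\mathbb F.$$
*Both crossed products coincide with their reduced versions, and $\mathcal O_A\cap C(\widetilde\Omega_A)=C_0(\Omega_A)$.*

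*Proof.* Let $B=C_0(\Omega)\rtimes\mathbb F$, and put $u_t=1_t\delta_t$ for $t\neq e$. Then
$$u_t^*=u_{t^{-1}},\qquad u_tu_r=1_t1_{tr}\delta_{tr}.$$
In particular, $u_x$ is a partial isometry with final projection $1_x$ and initial projection $1_{x^{-1}}$.

Relations (R2) and (R3) are equivalent to $P_iP_j=0$ for $i\neq j$ and $Q_iP_j=A(i,j)P_j$. So, for the family $\{u_x\}$, all four relations are identities between bounded continuous functions on $\Omega$, regarded as multipliers of $B$. It suffices to check them at an unbounded $\xi$. If $j$ is the successor of $e$ in $\xi$, then
$$1_x(\xi)=\delta_{x,j},\qquad1_{x^{-1}}(\xi)=A(x,j).$$
The relations follow at once; both sides of (R4) take the value $A(X,Y,j)$. We thus obtain a unital homomorphism $\widetilde{\mathcal O}_A\to M(B)$ with $s_x\mapsto u_x$.

If $t,r\neq e$ and no cancellation occurs in $tr$, then connectedness gives $1_t1_{tr}=1_{tr}$, so $u_tu_r=u_{tr}$. Hence the $C^*$-algebra generated by the $u_x$ contains $u_t$ and $1_t=u_tu_t^*$ for all $t\ne e$. These functions generate $C_0(\Omega_A)$, by the Stone–Weierstrass theorem. Since $f\delta_t=fu_t$, our homomorphism maps $\widetilde{\mathcal O}_A$, respectively $\mathcal O_A$, onto $B$.

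Now let $T$ be the image of $\{u_x\}$ in the universal representation of the *reduced* crossed product. Given $j$, choose $\xi\in\Delta_j$ by 5.1(ii). The state $b\mapsto\Psi(b)(\xi)$ takes the value $1$ on $1_j$, and it vanishes on $u_\mu$ for every nonempty word $\mu$. Its cyclic vector therefore lies in $P'_jK$ and is $n$-wandering for all $n$.

By 3.4, $\|p(s)\|\le\|p(T)\|$ for all $p$. So the composite of our surjection onto $B$ with the map onto the reduced crossed product is isometric. Both maps are therefore isomorphisms.

Finally, we have seen that $C_0(\Omega_A)\subseteq\mathcal O_A$. Every nonconstant monomial in the $u_x$ and $u_x^*$ has the form $f\delta_t$ with $f\in C_0(\Omega_A)$. Hence $\Psi(\mathcal O_A)\subseteq C_0(\Omega_A)$, which gives the last assertion. ∎

## 6. Simplicity and nuclearity

Call $A$ *transitive* if for all $x,y\in\mathcal G$ some admissible word begins with $x$ and ends with $y$. The next result is [7: 14.1].

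**6.1. Theorem.** *If $A$ is transitive and is not a finite permutation matrix, then $\mathcal O_A$ is simple.*

*Proof.* By transitivity, a terminal circuit would contain every letter, and $A$ would then be a finite permutation matrix. So 4.3 applies, and every nonzero ideal contains some $s_i$. If $A(i,j)=1$, the ideal also contains $s_j=s_i^*s_is_j$. By transitivity it contains all the generators. ∎

Nuclearity [7: 7.12, 8.3] holds because $W$ respects operators commuting with $S$.

**6.2. Theorem.** *The algebras $\widetilde{\mathcal O}_A$ and $\mathcal O_A$ are nuclear.*

*Proof.* Let $D$ be a $C^*$-algebra, and represent $\widetilde{\mathcal O}_A\otimes_{\max}D$ faithfully and nondegenerately on $H$. This gives a Cuntz–Krieger family $S$ and a representation of $D$ commuting with it. Let $T$ be the family in the proof of 5.2, for $\Omega=\widetilde\Omega_A$. As shown in 3.4, the hypothesis of 3.1 holds for every nonempty finite $F$.

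In the proof of 3.1, let $D$ act on $L$ through the factor $H$. Then $Vd=dV$ for all $d\in D$, and $\Phi$ preserves this property. So $Wd=dW$, and the final estimate of that proof gives
$$\Big\|\sum_lp_l(S)d_l\Big\|\le\Big\|\sum_lp_l(T)\otimes d_l\Big\|\le\Big\|\sum_lp_l(s)\otimes d_l\Big\|_{\min}.$$
Thus the maximal and minimal tensor norms agree. The algebra $\mathcal O_A$ is an ideal in $\widetilde{\mathcal O}_A$, so it is nuclear too. ∎

## 7. Classification of ideals

In [7: 15.1] the ideals are classified under the assumption that there are no *transitory* circuits, that is, that some path leaves each circuit and later returns to it. That assumption implies the hypothesis below.

**7.1. Theorem.** *Suppose that every circuit has an exit from which an admissible word leads to a letter of the circuit. For an open invariant set $\mathcal U\subseteq\widetilde\Omega_A$, let $\langle C_0(\mathcal U)\rangle$ be the ideal of $\widetilde{\mathcal O}_A$ generated by $C_0(\mathcal U)$. Then $\mathcal U\mapsto\langle C_0(\mathcal U)\rangle$ is a bijection onto the set of ideals of $\widetilde{\mathcal O}_A$.*

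*Proof.* The closed span of the spaces $C_0(\mathcal U\cap\Delta_t)\delta_t$ is an ideal containing $C_0(\mathcal U)$, and $\Psi$ maps it into $C_0(\mathcal U)$. Hence $\langle C_0(\mathcal U)\rangle\cap C(\widetilde\Omega_A)=C_0(\mathcal U)$, and the correspondence is injective.

Let $J$ be a proper ideal, and write $J\cap C(\widetilde\Omega_A)=C_0(\mathcal U)$. The set $\mathcal U$ is invariant, because $\theta_t(f)=u_tfu_t^*$. Put $J_0=\langle C_0(\mathcal U)\rangle\subseteq J$. Let $S$ and $T$ come from faithful unital representations of $\widetilde{\mathcal O}_A/J_0$ and $\widetilde{\mathcal O}_A/J$. To prove that $J=J_0$, it suffices to verify the hypothesis of 3.1 for every finite $F$.

Corresponding pieces of $S$ and $T$ are images of the same function in $C(\widetilde\Omega_A)$. So $E_\kappa\ne0$ implies $E'_\kappa\ne0$. Every unit vector in $E'_XK$ is $n$-wandering over $F$, since $R'T_i=0$ for $i\in F$. It remains to consider a piece $P'_j\ne0$, with $j\in F$.

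Put $N=n!$. Inserting $1=R'+\sum_{i\in F}T_iT_i^*$ repeatedly into $P_j'=T_jT_j^*$ gives
$$P'_j=\sum_{|\alpha|\le N}T_\alpha R'T_\alpha^*+\sum_{|\gamma|=N+1}T_\gamma T_\gamma^*,$$
where the words have letters in $F$ and begin with $j$.

Suppose that some $T_\alpha R'$ is nonzero. By 2.1(ii), $R'T_\alpha^*T_\mu T_\alpha=0$ for every nonempty word $\mu$ with letters in $F$. So any unit vector in the range of $T_\alpha R'$ is $n$-wandering over $F$.

Otherwise some $T_\gamma$ is nonzero, and we may conclude by 4.1 once its hypothesis is checked. Let $\beta$ be a circuit with $T_\beta\ne0$. Choose an exit $y$ and an admissible word $\nu$ from $y$ to a letter $i$ of $\beta$. Since $T_i\ne0$, Lemma 2.1(i) gives $T_\nu\ne0$, and hence $T_y\ne0$. ∎
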